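\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{frontmatter}
\title{Non-topological solutions of the Chern-Simons Higgs model on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Chern-Simons Higgs model
$$\Delta u=\lambda e^u(e^u-1)+4\pi\sum_{j=1}^N\delta_{p_j}$$
on the graph $\Z^2$, where $\lambda>0$ and $N\geq1$. Hua, Huang and Wang constructed its topological solutions, which tend to $0$ at infinity. We prove that non-topological solutions, which tend to $-\infty$, exist for every $\lambda$ and all vortex points, and we find the sharp range of their decay rates. Any such solution of finite flux behaves like $-\beta\log|x|$ with $\beta>2$. Conversely, for every $\beta>2$ and every $\lambda$ outside a set that can accumulate only at $0$, each vortex configuration carries infinitely many solutions with this rate. Hence the Pohozaev obstruction $\beta>2N+4$ of the planar model disappears on the lattice. For every $\lambda>0$ without exception, almost every $\beta>2N+4$ is attained. The main tools are a discrete Pohozaev identity and a degree modulo two that counts only non-degenerate solutions.
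\end{abstract}
\end{frontmatter}

\section{Introduction}

The self-dual Chern-Simons Higgs theory of Hong, Kim, Pac \cite{HKP} and Jackiw, Weinberg \cite{JW} leads to the vortex equation
\begin{equation}\label{CS}
\Delta u=\lambda e^u(e^u-1)+4\pi\sum_{j=1}^N\delta_{p_j},
\end{equation}
where $\lambda>0$ and the vortex points $p_j$ need not be distinct. The theory has two vacua, and so (\ref{CS}) has two kinds of solutions in $\R^2$. A solution is called \emph{topological} if $u\to0$ at infinity, and \emph{non-topological} if $u\to-\infty$. A non-topological solution has a flux $M=\lambda\int e^u(1-e^u)$ and a decay rate $\beta=M/2\pi-2N$. Radial non-topological solutions were found by Spruck and Yang \cite{SY}, and solutions with arbitrary vortex points by Chae and Imanuvilov \cite{CI}; see also Chan, Fu and Lin \cite{CFL}. Choe, Kim and Lin \cite{CKL} proved existence for all $\beta>2N+4$ such that $M\neq8\pi Nk/(k-1)$, $k=2,\dots,N$. When the vortex points coincide, the Pohozaev identity shows that $\beta>2N+4$ is necessary.

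On finite graphs, (\ref{CS}) was solved by Huang, Lin and Yau \cite{HLY} and, at the critical coupling, by Hou and Sun \cite{HS}. Li, Sun and Yang \cite{LSY} proved an a priori estimate, computed the topological degree, and deduced that there are two solutions above the critical coupling. On the lattices $\Z^n$, Hua, Huang and Wang \cite{HHW} constructed the maximal topological solution. Their result was extended to generalized equations and to systems in \cite{Hou,HK,Liu}. For the Liouville equation on $\Z^2$, Ge, Hua and Jiang \cite{GHJ} bounded the energy from below, and Chen and Hua \cite{CH} constructed finite energy solutions for certain parameters. To our knowledge, no non-topological solution of (\ref{CS}) on a lattice was known. In this paper we construct such solutions on $\Z^2$ and determine the range of their fluxes.

We first fix the notation. On $\Z^2$ the Laplacian is $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$, and $\delta_p$ is the indicator function of $p$. Sums without a range are taken over $\Z^2$. For a non-topological solution of (\ref{CS}) we put
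$$M=\lambda\sum e^u(1-e^u),\qquad \beta=\frac{M}{2\pi}-2N.$$
Let $a$ be the potential kernel, so that $\Delta a=\delta_0$, $a(0)=0$ and $a(x)\sim\frac1{2\pi}\log|x|$. A function $v$ is \emph{symmetric} if it is invariant under the eight symmetries of $\Z^2$ that fix $0$. It is \emph{symmetric decreasing} if in addition
$$v(x+e)\leq v(x)\quad\text{whenever } e\in\{(1,0),(1,1)\}\text{ and }x\cdot e\geq0.$$

We begin with the equation without vortices. Fix $M>8\pi$, and for $\tau\geq0$ consider
\begin{equation}\label{E}
-\Delta v=g_\tau(v):=\tau e^v+(1-\tau^3)e^{2v},\qquad v+Ma\in\ell^\infty(\Z^2).
\end{equation}
If $\tau>1$, then $v+\log\frac{\tau^3-1}{\tau}$ solves (\ref{CS}) with $N=0$, flux $M$ and
\begin{equation}\label{lam}
\lambda=\frac{\tau^2}{\tau^3-1}.
\end{equation}
This is a decreasing bijection from $(1,\infty)$ onto $(0,\infty)$. The interval $0\leq\tau\leq1$ continues the model analytically beyond $\lambda=\infty$. Let $\cS_\tau$ be the set of symmetric decreasing solutions of (\ref{E}). The first step is an a priori estimate.

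\begin{theorem}\label{T1}
Let $M>8\pi$ and $T>0$. There is a constant $C$, depending only on $M$ and $T$, such that $\|v+Ma\|_{\ell^\infty}\leq C$ for all $\tau\in[0,T]$ and all $v\in\cS_\tau$.
\end{theorem}

A solution $v$ of (\ref{E}) is \emph{non-degenerate} if $-\Delta\phi=g_\tau'(v)\phi$ has no nonzero bounded solution $\phi$, symmetric or not. In the plane this never happens, because of translations. The second step shows that on the lattice it does happen, except for isolated values of the parameter.

\begin{theorem}\label{T2}
Let $M>8\pi$. There is a set $Z\subset(0,\infty)$, meeting every bounded interval in finitely many points, such that for all $\tau\in[0,\infty)\setminus Z$ the number of non-degenerate elements of $\cS_\tau$ is finite and odd.
\end{theorem}

A non-degenerate solution is pinned by the lattice, and distant vortices cannot push it away. This leads to our main result.

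\begin{theorem}\label{T3}
Consider the equation (\ref{CS}) on $\Z^2$.\\
$(\mathsf a)$ Every non-topological solution of finite flux satisfies $\beta>2$ and $u(x)=-\beta\log|x|+O(1)$ as $|x|\to\infty$.\\
$(\mathsf b)$ Let $N\geq1$, $\beta>2$ and $M=2\pi(\beta+2N)$. There is a set $\Lambda_M\subset(0,\infty)$, depending only on $M$ and finite in $[\epsilon,\infty)$ for every $\epsilon>0$, with the following property. For every $\lambda\notin\Lambda_M$ and all $p_1,\dots,p_N\in\Z^2$, there are infinitely many non-topological solutions with decay rate $\beta$.\\
$(\mathsf c)$ If $N=0$, there is a non-topological solution with decay rate $\beta$ for every $\lambda>0$ and every $\beta>4$.
\end{theorem}

Thus for $N\geq1$ the sharp threshold is $\beta=2$, whatever the number of vortices. For coincident vortices, the solutions with $2<\beta\leq2N+4$ have no planar counterpart, although they exist for arbitrarily small $\lambda$, that is, on arbitrarily fine grids. Another failure of a Pohozaev threshold on lattices, slightly below the critical exponent of the Lane--Emden equation, was recently found by Garay and Novoa \cite{GN}.

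In the planar range of decay rates, no coupling constant has to be excluded.

\begin{theorem}\label{T4}
Let $\lambda>0$, $N\geq1$ and $p_1,\dots,p_N\in\Z^2$ be arbitrary. For almost every $\beta>2N+4$, the equation (\ref{CS}) has a non-topological solution with decay rate $\beta$.
\end{theorem}

We do not know whether $\Lambda_M$ can be taken empty, and for $N=0$ we do not decide the range $2<\beta\leq4$. The restriction to dimension two is necessary. On $\Z^n$ with $n\geq3$, potentials of summable functions are bounded, so no solution of finite flux tends to $-\infty$.

The plan of first proving an estimate and then computing a degree at the end of a homotopy follows \cite{LSY}. With vortices, however, Theorem \ref{T3} shows that there is in general no a priori estimate at fixed flux. Moreover, the usual degree does not detect non-degeneracy. We therefore count only the non-degenerate solutions and use analyticity, an idea that comes from the bifurcation theory of Dancer \cite{Da} and Buffoni, Toland \cite{BT}. Continuation from a solution concentrated at one site is in the spirit of MacKay and Aubry \cite{MA}. The proof of Theorem \ref{T4} adapts the vanishing moments of Bartolucci and Malchiodi \cite{BM}, the barycenter test functions of Djadli and Malchiodi \cite{DM}, and the monotonicity trick of Struwe \cite{St}.

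Section \ref{s2} contains the a priori estimate (Theorem \ref{T1}), and Section \ref{s3} the computation of the degree (Theorem \ref{T2}). Theorem \ref{T3} is proved in Section \ref{s4}, and Theorem \ref{T4} in Section \ref{s5}.

\section{A priori estimate}\label{s2}

In this section we prove Theorem \ref{T1}, after some linear preliminaries. We write $\jb x=(1+|x|^2)^{1/2}$, and $|x|_1$, $|x|_\infty$ for the $\ell^1$ and $\ell^\infty$ norms. The relation $f\asymp g$ means that $f/g$ lies between two positive constants.

The following facts are classical \cite{LL,Sp}. Let $\omega_i=2-2\cos\xi_i$ and $\omega=\omega_1+\omega_2$, and let $d\xi$ be the normalized measure on $[-\pi,\pi]^2$. Then $a(1,0)=1/4$ and
\begin{equation}\label{a}
\begin{gathered}
a(x)=\int\frac{1-\cos(x\cdot\xi)}{\omega}\,d\xi=\frac1{2\pi}\log|x|+\kappa+O(|x|^{-2}),\\
a(n,n)=\frac1\pi\sum_{j=1}^n\frac1{2j-1},
\end{gathered}
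\end{equation}
where $\kappa$ is a constant. A harmonic function bounded above by $C\log(2+|x|)$ is constant. By recurrence, a subharmonic function that is bounded above is constant. Applying this to $\max\{\psi,\psi(0)\}$, we see that a bounded function $\psi$ which is subharmonic off $0$ satisfies $\psi\leq\psi(0)$. Taking $\psi(y)=a(x-y)-a(y)$ and using that $a$ is even, we get
\begin{equation}\label{tri}
|a(x-y)-a(y)|\leq a(x).
\end{equation}
Define
$$V_\rho(x)=\sum_y\rho(y)\big(a(x-y)-a(y)\big),\qquad G\rho=\Big(\sum\rho\Big)a-V_\rho .$$
Then $\Delta V_\rho=\rho$ and $V_\rho(0)=G\rho(0)=0$. The kernel of $G$ is $G(x,y)=a(x)+a(y)-a(x-y)$. By (\ref{tri}) and dominated convergence,
\begin{equation}\label{V}
|V_\rho|\leq a\sum|\rho|,\qquad \lim_{|x|\to\infty}\frac{V_\rho(x)}{a(x)}=\sum\rho,\qquad 0\leq G(x,y)\leq2a(y).
\end{equation}

\begin{lemma}\label{lin}
If $\phi$ is bounded and $-\Delta\phi=\rho-m\delta_0$ with $\sum(1+a)|\rho|<\infty$, then $\sum\rho=m$ and $\phi=\phi(0)+G\rho$.
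\end{lemma}

\begin{proof}
The function $\phi-G\rho$ is bounded, and its Laplacian is $(m-\sum\rho)\delta_0$. So it is subharmonic or superharmonic, and hence constant.
\end{proof}

In particular, a solution $v$ of (\ref{E}) satisfies $\sum\rho=M$ and $v=v(0)-V_\rho$, where $\rho=g_\tau(v)$.

A symmetric decreasing function $v$ decreases along each side of $\{|x|_1=n\}$ from the middle of the side to its ends. Consequently
\begin{equation}\label{mono}
v(y)\geq v(x)\ \text{ if }|y|_1\leq|x|_\infty,\qquad v(x)\leq v(n,n)\ \text{ if }|x|_1\geq2n.
\end{equation}

\begin{lemma}\label{half}
$(i)$ If $\rho\geq0$ is summable and symmetric decreasing, then $-V_\rho$ is symmetric decreasing. In particular, so is $-a$.\\
$(ii)$ If $v\in\cS_\tau$, then every symmetric solution $v'$ of (\ref{E}) with parameter $\tau'\geq0$ belongs to $\cS_{\tau'}$, provided that $|\tau'-\tau|+\|v'-v\|_{\ell^\infty}$ is small.
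\end{lemma}

\begin{proof}
Let $e=(1,0)$ or $(1,1)$, and $\Pi=\{x\cdot e\geq0\}$. For a symmetric function $v$ put $\phi(x)=v(x)-v(x+e)$. If $x\in\Pi$ has a neighbor $y\notin\Pi$, then $\phi(y)=-\phi(x)$ for the first choice of $e$, and $\phi(y)=0$ for the second. Hence $\psi=1_\Pi\max\{-\phi,0\}$ satisfies
\begin{equation}\label{kato}
-\Delta\psi\leq\Delta\phi\ \text{ on }\{\psi>0\},\qquad -\Delta\psi\leq0\ \text{ elsewhere}.
\end{equation}

$(i)$ For $v=-V_\rho$ we have $\Delta\phi=\rho(\cdot+e)-\rho\leq0$ on $\Pi$. So $\psi$ is bounded and subharmonic. Since it vanishes off $\Pi$, it is zero.

$(ii)$ For a solution of (\ref{E}) we have $-\Delta\phi=c\phi$, where $|c|\leq C\jb x^{-4}$ uniformly near $(\tau,v)$. If $v\in\cS_\tau$ and $\phi(x)=0$ at some $x\in\Pi$, then $\phi$ vanishes at all neighbors of $x$, and so on all of $\Pi$. This is impossible because $v\to-\infty$. Thus $\phi>0$ on $\Pi$. Given $R$, the function $\psi$ associated with a nearby $v'$ therefore vanishes for $|x|\leq R$. By (\ref{kato}), $\psi-G(|c|\psi)$ is subharmonic off $0$, and hence nonpositive. So
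$$\|\psi\|_{\ell^\infty}\leq C\sum_{|y|>R}a(y)\jb y^{-4}\,\|\psi\|_{\ell^\infty},$$
and $\psi=0$ if $R$ was chosen large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $v_n\in\cS_{\tau_n}$ with $\tau_n\to\tau_\infty$. It suffices to bound $v_n+Ma$ along a subsequence. We often omit $n$. Put $\rho=g_\tau(v)$ and $E(t)=\tau e^t+e^{2t}\geq g_\tau(t)$. Since $v$ is largest at $0$, we have $g_\tau(v(0))\geq0$, and so $\rho\geq0$. By (\ref{tri}), the values of $v$ at neighboring points differ by at most $M/4$.

\emph{Step 1. We have $v\leq C$ and $E(v(x))\leq C\jb x^{-2}$.}

Suppose $\tau_\infty\leq1$. Choose $K$ so that $g_{\tau_n}>M$ on $[K,K+M/4]$ for large $n$. Then $v$ omits this interval and cannot jump over it, so $v<K$. For large $n$ we have $E\leq Cg_{\tau}$ on $(-\infty,K]$, and therefore $\sum E(v)\leq C$.

Suppose $\tau_\infty>1$. Then $\rho\geq0$ gives $v\leq C$. Choose $K$ and $c>0$ so that $E\leq Cg_\tau$ on $(-\infty,K]$ and $g_\tau\geq c$ on $[K-M/4,K]$. If $v(x)>K$ and $|x|_\infty=j$, then by (\ref{mono}) each row $\{y_2=i\}$ with $|i|\leq j$ contains a point where $v>K$. It then also contains a point where $K-M/4\leq v\leq K$. Thus $(2j+1)c\leq M$. So $\{v>K\}$ lies in a fixed finite set, and again $\sum E(v)\leq C$.

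In both cases the pointwise bound follows from (\ref{mono}), since $E$ is increasing.

\emph{Step 2. Let $r=r_n$ be the least positive integer with $\sum_{|y|\leq r}\rho(y)\geq8\pi$. Then}
\begin{equation}\label{tail}
\rho(x)\leq Cr^2|x|^{-4}\quad\text{for }|x|\geq2r.
\end{equation}
Let $z=(r,0)$. We have $v(z)-v(x)=\sum_y\rho(y)(a(x-y)-a(z-y))$. For $|y|\leq r$ the bracket is at least $\frac1{2\pi}\log\frac{|x|}r-C$. For all $y$ it is at least $-C-\frac1{2\pi}\log^+\frac{|x|}{\jb{x-y}}$, and the sum of this expression against $\rho$ is bounded by Step 1. Hence $v(x)\leq v(z)+C-4\log(|x|/r)$. Since $E(v(z))\leq Cr^{-2}$, we get (\ref{tail}).

\emph{Step 3. The sequence $r_n$ is bounded.}

Suppose that $r_n\to\infty$. By Steps 1 and 2, a subsequence of the measures $\sum_x\rho_n(x)\delta_{x/r_n}$ converges weakly to a measure $\mu=m_0\delta_0+\varrho\,dX$ of mass $M$ on $\R^2$, where
$$m_0\leq8\pi,\qquad\varrho(X)\leq C\min\{|X|^{-2},|X|^{-4}\}.$$
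The same bounds and (\ref{a}) show that, whenever $x_n/r_n\to X\neq0$,
$$v_n(x_n)-v_n(z_n)\to U(X):=\frac1{2\pi}\int\log\frac{|(1,0)-Y|}{|X-Y|}\,d\mu(Y).$$
By Step 1 we may assume that $r^2\tau e^{v(z)}\to c_1\geq0$ and $r^2(1-\tau^3)e^{2v(z)}\to c_2$. If $\tau\geq1$, then $e^{v(z)}\leq Cr^{-2}$, so in every case $c_2\geq0$. Thus $\varrho=c_1e^U+c_2e^{2U}$.

Put $P=c_1e^U+\frac12c_2e^{2U}\leq\varrho$, so that $\nabla P=\varrho\nabla U$. Since $\int|X-Y|^{-1}d\mu(Y)\leq C/|X|$, the integrals below converge absolutely. Symmetrizing in $X,Y$ and integrating by parts, we find
$$\frac{M^2-m_0^2}{4\pi}=-\int\varrho\,X\cdot\nabla U\,dX=2\int P\,dX\leq2(M-m_0).$$
As $m_0<M$, this gives $M+m_0\leq8\pi$, a contradiction.

\emph{Step 4.} Now $\rho\leq C\jb x^{-4}$, so $G\rho$ is bounded by (\ref{V}). Since $\sum\rho=M$ and $\rho\leq E(v(0))$, the number $v(0)$ is also bounded below. Hence $v+Ma=v(0)+G\rho$ is bounded.
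\end{proof}

\section{Topological degree}\label{s3}

In this section we prove Theorem \ref{T2}. We first treat the end $\tau=0$ of the homotopy. There $\tilde v=2v+\log2$ solves
\begin{equation}\label{L}
-\Delta\tilde v=e^{\tilde v},\qquad\tilde v+ma\in\ell^\infty,\qquad m=2M>16\pi.
\end{equation}
The reason for continuing the model up to $\tau=0$ is that the mass is doubled. This leaves enough room for the following explicit estimate.

\begin{lemma}\label{conc}
If $\tilde v$ is a symmetric decreasing solution of (\ref{L}) and $\rho=e^{\tilde v}$, then $\sum_{x\neq0}\rho(x)\leq1$.
\end{lemma}

\begin{proof}
Let $e_1,e_2$ be the unit vectors, $A=\rho(0)$ and $B=\rho(e_1)$. The equation at $0$ gives $B=Ae^{-A/4}\leq4/e$. Write
$$\rho=\alpha\delta_0+\bar\rho,\qquad\alpha=A-B,\qquad0\leq\bar\rho\leq B,\qquad\bar m=\sum\bar\rho=m-\alpha.$$
Let $D_i\phi(x)=\frac12(\phi(x+e_i)-\phi(x-e_i))$. We estimate $S=-\sum_x\rho(x)\,x\cdot D\tilde v(x)$ from both sides.

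\emph{Step 1. A Pohozaev identity.} Since $Da$ is odd,
$$S=\frac12\sum_{x,y}\rho(x)\rho(y)K(x-y),\qquad K(z)=z\cdot Da(z).$$
By (\ref{a}), $D_ia(z)=\int\sin(z\cdot\xi)\,\omega^{-1}\sin\xi_i\,d\xi$. From $\sin^2\xi_i=\omega_i-\omega_i^2/4$ one computes
$$\sum_{i}\partial_{\xi_i}\frac{\sin\xi_i}{\omega}=-\chi,\qquad\chi:=\frac{\omega_1\omega_2}{\omega^2}\in\Big[0,\frac14\Big].$$
Integration by parts gives $K(z)=\int(1-\cos(z\cdot\xi))\chi\,d\xi$. Letting $|z|\to\infty$ and using (\ref{a}), we find $\int\chi\,d\xi=1/2\pi$. Therefore, with $\hat\rho(\xi)=\sum\rho(x)e^{ix\cdot\xi}$,
$$S=\frac{m^2}{4\pi}-\frac12\int\chi|\hat\rho|^2d\xi .$$
The triangle inequality and Parseval's identity give $(\int\chi|\hat\rho|^2d\xi)^{1/2}\leq\alpha/\sqrt{2\pi}+\frac12\sqrt{B\bar m}$. Hence
\begin{equation}\label{Slow}
S\geq\frac{\bar m^2}{4\pi}+\frac{\alpha\bar m}{2\pi}-0.2\,\alpha\sqrt{B\bar m}-\frac{B\bar m}8 .
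\end{equation}

\emph{Step 2. A gradient bound.} Symmetry, harmonicity and the diagonal values in (\ref{a}) determine $a$ recursively. To four decimals:
$$\begin{array}{c|ccccc}
a(x)&x_1=0&1&2&3&4\\\hline
x_2=0&0&0.2500&0.3634&0.4303&0.4770\\
x_2=1&0.2500&0.3183&0.3866&0.4404&0.4824\\
x_2=2&0.3634&0.3866&0.4244&0.4622&
\end{array}$$
Let $d(z)=a(z+e_1)-a(z)$ and $\Omega=\{0,1,2\}\times\{-1,0,1\}$. By Lemma \ref{half}, $d\leq0$ for $z_1<0$. The table shows that $d>0.047$ on $\Omega$, and that $d<0.047$ at the points outside $\Omega$ adjacent to it. In the rest of the half-plane $z_1\geq0$, the function $d$ is harmonic and tends to $0$. So $d\leq0.047$ outside $\Omega$ by the maximum principle. The table now yields
$$d(z)\leq0.114\quad(z\neq0),\qquad\sum(d-0.047)^+=a(3,0)+2a(3,1)-\tfrac12-0.423\leq0.39 .$$
Put $q(x)=\tilde v(x)-\tilde v(x+e_1)=\sum_y\rho(y)d(x-y)$. Then
$$q(x)\leq q_*:=0.114\,\alpha+0.047\,\bar m+0.39\,B\qquad(x\neq0).$$

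\emph{Step 3. An upper bound for $S$.} Write $\rho'=\rho(\cdot+e_1)$. By symmetry,
$$S=2\sum_{x_1\geq0}q(x)\big(x_1\rho(x)+(x_1+1)\rho'(x)\big).$$
The point $x=0$ contributes $AB/2$. At the other points we use $q\geq0$ and $\rho'=\rho e^{-q}$ to get
$$q\,\big(x_1\rho+(x_1+1)\rho'\big)\leq(x_1+\tfrac12)\,q\,(\rho+\rho')=(x_1+\tfrac12)\Psi(q)(\rho-\rho'),$$
where $\Psi(t)=t\coth(t/2)=t+2t/(e^t-1)$ is increasing. Summation by parts gives $2\sum_{x_1\geq0,\,x\neq0}(x_1+\frac12)(\rho-\rho')=\bar m$. Since $q_*\geq0.047m>2.36$, we have $\Psi(q_*)\leq q_*+0.5$. Thus
\begin{equation}\label{Sup}
S\leq\tfrac12AB+\bar m\,(q_*+0.5).
\end{equation}

\emph{Step 4.} We compare (\ref{Slow}) with (\ref{Sup}) and divide by $\bar m$. Using
$$\frac{\bar m}{4\pi}+\frac{\alpha}{2\pi}-q_*\geq0.0325\,m+0.0125\,\alpha-0.39B,\qquad
0.2\,\alpha\sqrt{\frac{B}{\bar m}}\leq0.0125\,\alpha+\frac{0.8\,AB}{\bar m},$$
we obtain
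$$1.63\leq0.0325\,m\leq0.5+0.515\,B+\frac{1.3\,AB}{\bar m}\leq1.26+\frac{1.3\,AB}{\bar m}.$$
Hence $\bar m\leq4A^2e^{-A/4}$. The right side is always less than $35$, and it decreases for $A\geq8$. Since $A\geq m-\bar m>50-\bar m$, we get successively
$$A>15,\quad\bar m<22,\quad A>28,\quad\bar m<3,\quad A>47,\quad\bar m<0.1 .$$
As $\sum_{x\neq0}\rho\leq\bar m$, the lemma follows.
\end{proof}

\begin{lemma}\label{uniq}
The set $\cS_0$ has exactly one element, and this element is non-degenerate.
\end{lemma}

\begin{proof}
Put $\rho_*=me^{-(m-2)a}$. For $x\neq0$, Lemma \ref{half}, (\ref{a}) and (\ref{mono}) give $a(x)\geq\frac14$ and $a(x)\geq\frac1{2\pi}\log|x|_1$. Since $2+8\pi<27.2$ and $m>50$,
\begin{equation}\label{small}
\sum a\rho_*\leq\frac m4\,e^{-(m-27.2)/4}\sum_{x\neq0}|x|_1^{-4}\leq\frac{50}4\,e^{-5.7}\cdot5<\frac14 .
\end{equation}
In particular $\sum_{x\neq0}\rho_*<1$. Note also that, by (\ref{tri}),
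\begin{equation}\label{Vlow}
V_\rho\geq(m-2)a\qquad\text{if }\rho\geq0,\ \sum\rho=m,\ \sum_{x\neq0}\rho\leq1.
\end{equation}

Let $\mathcal K$ be the set of symmetric decreasing $\rho$ with $0\leq\rho\leq\rho_*$ and $\sum\rho=m$. It is convex and compact in $\ell^1$, and it contains $m\delta_0$. By (\ref{Vlow}) and Lemma \ref{half}, the continuous map $\rho\mapsto me^{-V_\rho}/\sum e^{-V_\rho}$ sends $\mathcal K$ into itself. Schauder's theorem gives a fixed point $\rho$, and $\log\rho$ solves (\ref{L}). So $\cS_0\neq\emptyset$.

By Lemma \ref{conc} and (\ref{Vlow}), every symmetric decreasing solution of (\ref{L}) satisfies $e^{\tilde v}\leq\rho_*$. Let $\phi$ be either the difference of two such solutions, or a bounded solution of the linearized equation. In both cases $\phi$ is bounded and $-\Delta\phi=c\phi$ with $0<c\leq\rho_*$. By Lemma \ref{lin}, $\sum c\phi=0$ and $\phi-\phi(0)=-V_{c\phi}$. Hence, by (\ref{V}) and (\ref{small}),
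$$\sum c|\phi|\leq2\sum c|\phi-\phi(0)|\leq2\sum ca\cdot\sum c|\phi|\leq\frac12\sum c|\phi|.$$
So $\phi=0$.
\end{proof}

Let $X=\ell^\infty(\Z^2,\C)$, and let $X_s$ be the subspace of symmetric functions. Define $\Phi:\C\times X\to X$ by
\begin{equation}\label{Phi}
\Phi(\tau,w)=w-w(0)-G\rho+\Big(\sum\rho-M\Big),\qquad\rho=g_\tau(w-Ma).
\end{equation}
On bounded sets $|\rho|\leq C\jb x^{-4}$. So by (\ref{V}), $\Phi$ is holomorphic and $w-\Phi$ is a compact map. Moreover $\Phi$ preserves $X_s$ and commutes with complex conjugation. By Lemma \ref{lin}, $v=w-Ma$ solves (\ref{E}) if and only if $\Phi(\tau,w)=0$, and it is non-degenerate if and only if $D_w\Phi(\tau,w)$ is invertible on $X$. We identify $v$ with $w$. By Theorem \ref{T1},
\begin{equation}\label{cpt}
\{(\tau,w):0\leq\tau\leq T,\ w\in\cS_\tau\}\quad\text{is compact for every }T.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
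Let $n(\tau)$ be the number of non-degenerate elements of $\cS_\tau$. By Lemmas \ref{uniq} and \ref{half}, (\ref{cpt}) and the implicit function theorem, $n(\tau)=1$ for small $\tau\geq0$.

We claim that every $\tau_0>0$ has a punctured neighborhood on which $n$ is finite and of constant parity. The theorem follows from this. Indeed, the parity so attached to $\tau_0$ is locally constant in $\tau_0$, and hence it is always odd. So the set $Z$ where $n$ is even or infinite has no accumulation point in $[0,\infty)$.

To prove the claim, let $\mathcal N$ be the set of zeros of $\Phi$ in $\C\times X_s$ at which $D_w\Phi$ is invertible on $X$. Fix $w_0\in\cS_{\tau_0}$. By the Lyapunov--Schmidt reduction, the zeros of $\Phi$ in $\C\times X_s$ near $(\tau_0,w_0)$ form an analytic subset $Y$ of a finite-dimensional complex manifold. Since $D_w\Phi$ is Fredholm of index zero on $X$, it fails to be invertible exactly on the zero set of a holomorphic function $\mathcal D$, namely the determinant of a finite Schur complement. Thus locally $\mathcal N=Y\setminus\{\mathcal D=0\}$.

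Near each point of $\mathcal N$, the set $Y$ is a smooth curve parametrized by $\tau$. Hence every irreducible component of the germ of $Y$ on which $\mathcal D\not\equiv0$ has dimension one, and $\tau$ is nonconstant on it. There are finitely many such components, possibly none, and they meet only at $(\tau_0,w_0)$. By Puiseux's theorem \cite[\S6]{Ch}, each of them is the injective image of a disc under a holomorphic map $\zeta\mapsto(\tau_0+\zeta^{d_i},w_i(\zeta))$ with $w_i(0)=w_0$. On a smaller disc, $\mathcal D\neq0$ for $\zeta\neq0$.

Put $d(w_0)=\sum d_i$. We conclude that there is an open ball centered at $w_0$ which, for every $\tau\neq\tau_0$ close to $\tau_0$, contains exactly $d(w_0)$ points $w$ with $(\tau,w)\in\mathcal N$. These points tend to $w_0$ as $\tau\to\tau_0$. For real $\tau$, the non-real ones come in conjugate pairs, and the real ones belong to $\cS_\tau$ by Lemma \ref{half}.

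Now cover $\cS_{\tau_0}$ by finitely many such balls, with distinct centers $w^1,\dots,w^l$. By (\ref{cpt}), they also cover $\cS_\tau$ for $\tau$ near $\tau_0$. The points counted in different balls converge to different centers, so they are distinct for $\tau$ near $\tau_0$. Therefore $n(\tau)$ is finite and congruent to $\sum_jd(w^j)$ modulo $2$ for all $\tau\neq\tau_0$ near $\tau_0$. This proves the claim.
\end{proof}

\section{Existence results}\label{s4}

In this section we prove Theorem \ref{T3}. Put
$$u_0(x)=4\pi\sum_{j=1}^Na(x-p_j)\geq0,$$
so that $u_0(x)=2N\log\jb x+O(1)$.

\begin{proof}[Proof of Theorem \ref{T3} $(\mathsf a)$]
At a maximum point of $u$ we have $e^u(e^u-1)\leq0$. So $u\leq0$ and $\rho=\lambda e^u(1-e^u)\geq0$. The function $u-u_0+V_\rho$ is harmonic and bounded above by $C\log(2+|x|)$, hence constant. By (\ref{V}),
$$-\beta\log|x|-C\leq u(x)\leq-(\beta-o(1))\log|x|\qquad\text{as }|x|\to\infty.$$
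Since $\rho\asymp e^u$ at infinity and $\rho$ is summable, the first inequality gives $\beta>2$. The second then gives $\sum a\rho<\infty$. So $V_\rho-Ma=-G\rho$ is bounded, and $u=-\beta\log|x|+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} $(\mathsf b)$]
Since $N\geq1$ and $\beta>2$, we have $M>8\pi$. Let $\Lambda_M$ be the image of $Z\cap(1,\infty)$ under (\ref{lam}). It is finite in every $[\epsilon,\infty)$. If $\lambda\notin\Lambda_M$ and $\tau$ is the corresponding parameter, then Theorem \ref{T2} gives a real zero $w_*$ of $\Phi(\tau,\cdot)$ with invertible derivative.

For $y\in\Z^2$ put $h_y(x)=u_0(x+y)-u_0(y)$. By (\ref{a}) and (\ref{tri}),
$$h_y\to0\ \text{ pointwise as }|y|\to\infty,\qquad|h_y|\leq4\pi Na.$$
Define $\Phi_y(w)$ by the formula (\ref{Phi}), but with $\rho=g_\tau(w-Ma+h_y)$. For $w$ in a bounded set, $|e^{w-Ma+h_y}|\leq C\jb x^{-\beta}$ uniformly in $y$. Since $\beta>2$, we have $\sum(1+a)\jb x^{-\beta}<\infty$. By dominated convergence, $\Phi_y\to\Phi(\tau,\cdot)$ in $C^1$ on bounded sets as $|y|\to\infty$. The contraction principle gives real zeros $w_y$ of $\Phi_y$ for all large $|y|$, with $w_y\to w_*$.

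Define $u_y$ by
$$u_y(x+y)=w_y(x)-Ma(x)+h_y(x)+\log\frac{\tau^3-1}{\tau}.$$
Then $u_y$ solves (\ref{CS}), has flux $M$, and satisfies $u_y=-\beta\log|x|+O(1)$. The numbers $u_y(y)$ stay bounded as $|y|\to\infty$, while each single solution tends to $-\infty$. So infinitely many of the $u_y$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} $(\mathsf c)$]
Here $M=2\pi\beta>8\pi$. By Theorem \ref{T2}, $\cS_\tau\neq\emptyset$ for a dense set of $\tau$. By (\ref{cpt}), the same holds for all $\tau$.
\end{proof}

\section{Arbitrary coupling constants}\label{s5}

In this section we prove Theorem \ref{T4}. We confine the nonlinearity to a finite graph, solve the resulting problem by a min-max argument, and then exhaust $\Z^2$.

The condition $\beta>2N+4$ means $M>8\pi(N+1)$. Up to finitely many points, this half-line is the union of the intervals
\begin{equation}\label{int}
8\pi N\,\frac{k+1}k<M<8\pi N\,\frac k{k-1},\qquad k=1,\dots,N,
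\end{equation}
where the upper bound is $\infty$ for $k=1$. Fix $k$, a point $M_0$ of (\ref{int}), and a compact neighborhood $J$ of $M_0$ in (\ref{int}). It suffices to treat almost all $M$ near $M_0$.

Let $f(t)=\lambda e^t(1-e^t)^+$ and $F(t)=\int_{-\infty}^tf$. Then $\frac\lambda2\min\{e^t,1\}\leq F(t)\leq\lambda e^t$. Write $\|\nabla w\|^2=\sum_{\{x,y\}:\,x\sim y}(w(x)-w(y))^2$, and let $H$ be the Hilbert space of real functions with norm $(\|\nabla w\|^2+w(0)^2)^{1/2}$. For $w\in H$ and $R\in\mathbb N$ put
$$u=u_0+M(w-a),\qquad Q(w)=\frac12\|\nabla w\|^2+w(0),\qquad I_{M,R}(w)=Q(w)-\frac1{M^2}\sum_{|x|\leq R}F(u).$$
Summation by parts gives $\langle\nabla w,\nabla G(\cdot,y)\rangle=w(y)-w(0)$. It follows that a critical point of $I_{M,R}$ satisfies
\begin{equation}\label{crit}
u=\text{const}+u_0-V_\rho,\qquad\rho=f(u)1_{\{|x|\leq R\}},\qquad\sum\rho=M.
\end{equation}
It also follows that, for every finitely supported probability measure $\nu$,
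\begin{equation}\label{Q}
Q(w)=\frac12\|\nabla(w-G\nu)\|^2+\sum\nu\,(w-a)+\frac12\sum_{x,y}\nu(x)\nu(y)a(x-y).
\end{equation}

Identify $\R^2$ with $\C$, and put $\hat x=x/|x|$ for $x\neq0$ and $\hat0=1$. Define $\Theta_{M,R}=(\Theta^0,\Theta'):H\to\R\times\C^k$ by
$$\Theta^0(w)=\sum_{|x|\leq R}F(u)-1,\qquad\Theta'(w)=\sum_{|x|\leq R}F(u)\,(\hat x,\hat x^2,\dots,\hat x^k).$$
For a probability measure $\sigma$ on the unit circle, let $\mathbf m(\sigma)=\int(\zeta,\dots,\zeta^k)\,d\sigma$. If $\sigma$ is supported on at most $k$ points $\zeta_i$, then $\mathbf m(\sigma)\neq0$. Indeed, $\prod_i|\zeta-\zeta_i|^2$ is a trigonometric polynomial of degree at most $k$ with positive mean, and its integral against $\sigma$ is zero. By compactness, $|\mathbf m(\sigma)|\geq c>0$ for all such $\sigma$.

\begin{lemma}\label{low}
There is a constant $C_0$, independent of $M\in J$ and $R$, such that $I_{M,R}(w)\geq-C_0$ whenever $\Theta_{M,R}(w)=0$.
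\end{lemma}

\begin{proof}
The image of $F(u)1_{\{|x|\leq R\}}$ under $x\mapsto\hat x$ is a probability measure with $\mathbf m=0$. The measures with $\mathbf m=0$ form a weakly compact set, and each has at least $k+1$ points in its support. So there is $\eta>0$, depending only on $k$, such that each of them gives mass at least $\eta$ to each of some $k+1$ arcs with mutual distances at least $\eta$.

Let $\nu_0,\dots,\nu_k$ be the normalized restrictions of $F(u)1_{\{|x|\leq R\}}$ to the corresponding sectors, and put $L_i=\sum\nu_i\log\jb x\geq0$. On the support of $\nu_i$ we have $u\geq\log\nu_i-C$. For $x,y$ in different sectors we have $a(x-y)\geq\frac1{4\pi}(\log\jb x+\log\jb y)-C$. Let $m=M/(k+1)$, and apply (\ref{Q}) with $\nu=\frac1{k+1}\sum\nu_i$. This gives
$$(k+1)MQ(w)\geq\sum_i\Big(\sum\nu_i\log\nu_i+\frac m2\sum_{x,y}\nu_i(x)\nu_i(y)a(x-y)\Big)+\Big(\frac{mk}{4\pi}-2N\Big)\sum_iL_i-C.$$
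By (\ref{int}), $mk/4\pi>2N$, and hence also $m>8\pi$. By Jensen's inequality, each bracket in the first sum is at least $-\log\sum e^{-ma/2}$, which is finite because $m>8\pi$.
\end{proof}

\begin{lemma}\label{link}
There are a compact convex body $D\subset\R\times\C^k$ and a continuous map $\gamma_0:D\to H$ with the following property. After shrinking $J$, for all $M\in J$ and all large $R$,
$$I_{M,R}\circ\gamma_0<-C_0-1\ \text{ and }\ \Theta_{M,R}\circ\gamma_0\neq0\ \text{ on }\partial D,\qquad\deg(\Theta_{M,R}\circ\gamma_0,D,0)=1.$$
\end{lemma}

\begin{proof}
The set $\gamma_0(D)$ will be bounded in $\ell^\infty$, so the sums involved converge uniformly as $R\to\infty$. By continuity, it is then enough to consider $M=M_0$ and $R=\infty$. Put
$$s=\frac M{2\pi k}>4,\qquad\vartheta=2N-\frac{M(k-1)}{4\pi k}>0.$$

\emph{Step 1. Test functions.} Let $L$ be large, $\ell=\frac1{2\pi}\log\frac L2+\kappa$ and $b=\max\{a,\ell\}$. Then $\nu=\Delta b$ is a probability measure supported where $|x|=(\frac12+o(1))L$, and $b=\sum_y\nu(y)a(\cdot-y)$. Let $\sigma$ be a probability measure on the unit circle supported on at most $k$ points, and let $t\in\R$. Define $w_{\sigma,t}=z+a-b$, where
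$$Mz(x)=t+M\ell-(2N+s)\log L+\log\int\Big(\frac{L^2+|x|^2}{1+|x-L\zeta|^2}\Big)^{s/2}d\sigma(\zeta).$$
The constants below do not depend on $L,\sigma,t$.

Let $r(x)$ be the minimum of $\jb{x-L\zeta}$ over the support of $\sigma$. For $|x|\leq2L$, the Euclidean gradient of $Mz$ has length at most $s/r+C/L$, and the second derivatives are $O(r^{-2})$. For $|x|\geq2L$ the gradient is $O(L|x|^{-2})$. Therefore $\|\nabla(Mz)\|^2\leq2\pi ks^2\log L+C$. By (\ref{Q}), $Q(w_{\sigma,t})\leq\frac12\|\nabla z\|^2+\sum\nu z-\frac\ell2$. The logarithm of the integral is bounded on the support of $\nu$, so we obtain
\begin{equation}\label{Qup}
MQ(w_{\sigma,t})\leq t-\vartheta\log L+C.
\end{equation}

The corresponding function $u$ is given by
$$e^{u(x)}=e^tW(x)\int\jb{x-L\zeta}^{-s}d\sigma(\zeta),$$
where $W\leq C$ for $|x|\leq L/2$ and $W\asymp(|x|/L)^{s-\beta}$ for $|x|\geq L/2$. Some atom $\zeta_0$ has weight at least $1/k$. So $u\geq t-C-(s+\beta)\log\jb{x-L\zeta_0}$ for $|x|\geq L/2$, and hence
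\begin{equation}\label{Flow}
\sum F(u)\geq ce^{ct}\qquad\text{for }t\geq C.
\end{equation}
Together with (\ref{Qup}), this gives $\sup_{\sigma,t}I_{M,\infty}(w_{\sigma,t})\to-\infty$ as $L\to\infty$.

If $\Theta^0(w_{\sigma,t})=0$, then $t\leq C$ by (\ref{Flow}). In that case
$$\sum_{r(x)\geq\sqrt L}F(u)\leq CL^{1-s/2}.$$
So $\Theta'(w_{\sigma,t})=\mathbf m(\sigma')+o(1)$ as $L\to\infty$, for some probability measure $\sigma'$ carried by the support of $\sigma$. Every convex combination of $\sigma$ and $\sigma'$ has $|\mathbf m|\geq c$. We can thus fix $L$ so large that, for all $\sigma$ and $t$:

$(i)$ $I_{M,\infty}(w_{\sigma,t})<-C_0-2$;

$(ii)$ if $\Theta^0(w_{\sigma,t})=0$, then the segment from $\Theta'(w_{\sigma,t})$ to $\mathbf m(\sigma)$ avoids $0$.

\emph{Step 2. The degree.} Let $\mathcal C\subset\C^k$ be the set of all $\mathbf m(\sigma)$, where $\sigma$ now ranges over all probability measures on the circle. It is compact and convex, with $0$ in its interior. We recall Carath\'eodory's description of its boundary. If $p\in\partial\mathcal C$, a supporting hyperplane at $p$ gives a nonzero nonnegative trigonometric polynomial of degree at most $k$. This polynomial vanishes on the support of any $\sigma$ with $\mathbf m(\sigma)=p$, and it has at most $k$ zeros. By the Vandermonde determinant, such a measure $\sigma=\sigma_p$ is unique. By compactness it depends continuously on $p$.

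Let $D=[-T,T]\times\mathcal C$ and
$$\gamma_0(t,\theta p)=\theta\,w_{\sigma_p,0}+t/M\qquad(p\in\partial\mathcal C,\ 0\leq\theta\leq1).$$
This map is continuous into $H\cap\ell^\infty$, and it equals $w_{\sigma_p,t}$ when $\theta=1$. On $\gamma_0(D)$ we have $u=t-\beta\log\jb x+O(1)$ and $Q=t/M+O(1)$, uniformly in $T$. So for large $T$ we have $\pm\Theta^0>0$ and $I_{M,\infty}<-C_0-2$ on the faces $t=\pm T$. With $(i)$, this proves the energy bound on $\partial D$.

Finally, deform $\Theta\circ\gamma_0(t,p)$ linearly to $(\Theta^0\circ\gamma_0(t,p),p)$, and then linearly to $(t,p)$. By $(ii)$ and the signs on the two faces, no zero appears on $\partial D$. Hence the degree is $1$.
\end{proof}

Let $\Gamma$ be the set of continuous maps $\gamma:D\to H$ that equal $\gamma_0$ on $\partial D$, and define
$$c_R(M)=\inf_{\gamma\in\Gamma}\max_DI_{M,R}\circ\gamma .$$
By Lemma \ref{link}, $\Theta_{M,R}\circ\gamma$ has a zero for every $\gamma\in\Gamma$. So by Lemma \ref{low}, $-C_0\leq c_R(M)\leq\max_DQ\circ\gamma_0$ for $M\in J$ and large $R$. Since $f(u)=0$ for $u\geq0$, and $u_0\geq0$,
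\begin{equation}\label{dM}
\partial_MI_{M,R}(w)=\frac1{M^3}\sum_{|x|\leq R}\big(2F(u)+f(u)(u_0-u)\big)\geq\frac1{M^3}\sum_{|x|\leq R}f(u)u_0\geq0.
\end{equation}
Hence $c_R$ is nondecreasing on $J$.

\begin{lemma}\label{PS}
If $c_R$ is differentiable at an interior point $M$ of $J$, then $I_{M,R}$ has a critical point $w$ with $\partial_MI_{M,R}(w)\leq c_R'(M)+3$.
\end{lemma}

\begin{proof}
Write $I_M=I_{M,R}$, $c=c_R(M)$ and $c'=c_R'(M)$. We first check the Palais--Smale condition. Let $I_M'(w_n)\to0$. Testing with $w_n-w_n(0)$ bounds $\|\nabla w_n\|$, because $f$ is bounded and the sum is finite. Testing with $1$ gives $\sum_{|x|\leq R}f(u_n)\to M$. This bounds $w_n(0)$, because $f(\pm\infty)=0$. The nonlinear term involves only finitely many values of $w_n$, so a subsequence converges in $H$.

Let $\epsilon_n\downarrow0$, and choose $\gamma_n\in\Gamma$ such that, for large $n$,
$$I_M\circ\gamma_n\leq I_{M+\epsilon_n}\circ\gamma_n\leq c+(c'+2)\epsilon_n.$$
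On the set $S_n=\{w\in\gamma_n(D):I_M(w)\geq c-\epsilon_n\}$ we then have
\begin{equation}\label{quot}
(I_{M+\epsilon_n}-I_M)/\epsilon_n\leq c'+3.
\end{equation}

We use the quantitative deformation lemma \cite[Lemma 2.3]{Wi}. It states the following. If $\|I_M'\|\geq8\epsilon/\delta$ at all points within distance $2\delta$ of a set $S$ where $|I_M-c|\leq2\epsilon$, then there is a continuous self-map of $H$ which does not increase $I_M$, fixes the set $\{|I_M-c|>2\epsilon\}$, and sends $S\cap\{I_M\leq c+\epsilon\}$ into $\{I_M\leq c-\epsilon\}$.

Take $S=S_n$, $\epsilon=(c'+2)\epsilon_n$ and $\delta=\sqrt{\epsilon_n}$. Composing $\gamma_n$ with such a map would give an element of $\Gamma$ on which $I_M<c$, which is impossible. So there are $w_n$ with $\operatorname{dist}(w_n,S_n)\to0$ and $I_M'(w_n)\to0$. A subsequence converges to a critical point $w$. Since $\partial_MI_M(w)$ is jointly continuous in $(M,w)$, the estimate follows from (\ref{quot}).
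\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The functions $c_R$ are nondecreasing and uniformly bounded on $J$. By Fatou's lemma, $\liminf_{R\to\infty}c_R'(M)<\infty$ for almost every $M\in J$. Fix such an $M$. By Lemma \ref{PS} and (\ref{dM}), along a sequence $R\to\infty$ there are solutions $(u_R,\rho_R)$ of (\ref{crit}) with $\sum\rho_Ru_0\leq C$.

Since $N\geq1$, we have $u_0\to\infty$ at infinity. So a subsequence of $\rho_R$ converges in $\ell^1$ to some $\rho\geq0$ with $\sum\rho=M$. By (\ref{V}), $V_{\rho_R}\to V_\rho$ pointwise. At a point where $\rho>0$, the values of $u_R$ stay bounded, because $f(\pm\infty)=0$. Hence the constants in (\ref{crit}) are bounded. In the limit we obtain
$$u=\text{const}+u_0-V_\rho,\qquad\rho=f(u).$$
By (\ref{V}), $u\to-\infty$, since $M>4\pi N$. If the maximum of $u$ were nonnegative, then $\Delta u\geq0$ at every maximum point, and $u$ would be constant. So $u<0$ and $\rho=\lambda e^u(1-e^u)$. Thus $u$ is a non-topological solution of (\ref{CS}) with flux $M$.
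\end{proof}

\end{document}
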